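\documentclass{amsart}

\usepackage{amsfonts}
\usepackage{amsthm}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}{Theorem}
\renewcommand{\thefact}{\Roman{fact}}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}

\title[Approximation with prescribed singular values]{Analytic approximation of matrix functions\\ with prescribed singular values}
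\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A superoptimal approximation of a matrix function $\Phi$ is a bounded analytic matrix function $F$ that minimizes the suprema of the singular values of $\Phi-F$ in lexicographic order. We study the underlying problem of deciding which singular values $\Phi-F$ can have, and we solve it for rational $\Phi$. Prescribed functions $\tau_0\geq\tau_1\geq\ldots$ occur if and only if some approximation satisfies $\|\wedge^k(\Phi-F)\|\leq\tau_0\cdots\tau_{k-1}$ for all $k$. An equivalent condition is a Nehari-type inequality for weighted Hankel operators, in which the weight ranges over an explicit finite-dimensional family. It follows that Pareto optimal approximations exist and that all of them have errors with constant singular values. For arbitrary bounded $\Phi$ the first criterion holds up to a factor arbitrarily close to $1$, and this factor cannot be removed even for $\Phi\in C^\infty$. We also show that, contrary to a statement in the literature, a bounded matrix function need not have a superoptimal approximation. A $2\times2$ function that is smooth except for one jump provides an example.
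\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $\varphi$ be a continuous function on the unit circle $\T$. It has been known since \cite{Kh} that exactly one $f\in H^\infty$ minimizes $\|\varphi-f\|_\infty$, and that $|\varphi-f|$ is then constant. One can also say which moduli the other differences $\varphi-f$ have. Let $w$ be a positive function that is bounded and bounded away from zero, and let $h$ be an outer function with $|h|=w$. By theorems of Nehari and of Adamyan, Arov and Krein (see \cite{Pe}), there is an $f\in H^\infty$ with $|\varphi-f|=w$ if and only if
\[ \|H_{\varphi/h}\|\leq1. \]
Here $H_\varphi:H^2\to L^2\ominus H^2$ is the Hankel operator, $H_\varphi g=\mathbb{P}_-\varphi g$.

For a matrix function the modulus is replaced by the list of singular values. This paper is devoted to the corresponding question. We first fix the notation and describe the cases in which the answer is known.

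\subsection{Best and superoptimal approximation}

We write $\M_{m,n}$ for the $m\times n$ matrices with the operator norm, and $\M_m=\M_{m,m}$. Since we may pass to transposes, \emph{we assume throughout that $m\leq n$}. The singular values of $A\in\M_{m,n}$ are $s_0(A)\geq\ldots\geq s_{m-1}(A)$. The matrix $\wedge^kA$ of $k\times k$ minors of $A$ satisfies
\[ \|\wedge^kA\|=s_0(A)\cdots s_{k-1}(A). \]
Relations between functions on $\T$ are understood to hold almost everywhere, and Lebesgue measure on $\T$ is normalized.

For $\Phi\in L^\infty(\M_{m,n})$, the elements of
\[ \cE(\Phi)=\{\Phi-F:\ F\in H^\infty(\M_{m,n})\} \]
are called \emph{error functions}. The matrix version of Nehari's theorem says that the least $L^\infty$ norm of an error function is attained and equals $\|H_\Phi\|$. There are usually many minimizers, and Young \cite{Y} proposed the following way to choose among them.

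\begin{definition}
Put $\Omega_{-1}=H^\infty(\M_{m,n})$. For $0\leq j<m$, let $t_j=t_j(\Phi)$ be the infimum of $\|s_j(\Phi-F)\|_\infty$ over $F\in\Omega_{j-1}$, and let $\Omega_j=\Omega_j(\Phi)$ be the set on which it is attained. The elements of $\Omega_{m-1}$ are the \emph{superoptimal approximations} of $\Phi$. If zero is one of them, $\Phi$ is \emph{very badly approximable}. We call $\Phi$ \emph{admissible} if $\Omega_{m-1}\neq\emptyset$ and every non-zero $t_j$ exceeds the essential norm $\|H_\Phi\|_{\rm e}$.
\end{definition}

The next result is due to Peller and Young \cite{PY} for $H^\infty+C$ and to Peller and Treil \cite{PT} in general.

\begin{fact}\label{PYfact}
Every function in $(H^\infty+C)(\M_{m,n})$ is admissible. An admissible $\Phi$ has exactly one superoptimal approximation, and $s_j(\Phi-F)=t_j$ on $\T$ whenever $F\in\Omega_j$.
\end{fact}

The superoptimal error of an admissible function is described by its thematic factorizations \cite{PY,PT}, whose indices were studied by Alexeev and Peller \cite{AP2} and by Condori \cite{Co}. As pointed out in \cite{Co}, the uniqueness theory stops at admissible functions. Existence, on the other hand, has been regarded as automatic: it is stated in Section 2 of \cite{AP2} that the sets $\Omega_j$ are non-empty for every bounded $\Phi$, by a compactness argument.

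\subsection{Error functions with prescribed singular values}

\begin{definition}
A \emph{profile} is a list $\tau=(\tau_0,\ldots,\tau_{m-1})$ of functions in $L^\infty$ such that $\tau_0\geq\ldots\geq\tau_{m-1}\geq0$ and each $\tau_j$ is either zero or bounded away from zero. The profile is \emph{positive} if $\tau_{m-1}$ is not zero.
\end{definition}

Given $\Phi$ and a profile $\tau$, we consider three conditions.
\begin{itemize}
\item[(A)] Some $E\in\cE(\Phi)$ satisfies $s_j(E)=\tau_j$ for $0\leq j<m$.
\item[(B)] Some $E\in\cE(\Phi)$ satisfies $s_j(E)\leq\tau_j$ for $0\leq j<m$.
\item[(C)] Some $E\in\cE(\Phi)$ satisfies $\|\wedge^kE\|\leq\tau_0\cdots\tau_{k-1}$ for $1\leq k\leq m$.
\end{itemize}
Each of them implies the next. For admissible $\Phi$, Theorem \ref{PYfact} says that the lexicographically least constant profile satisfying (B) also satisfies (A). Profiles whose entries are all equal are covered by the theory of unitary interpolants, developed in \cite{AAK}, \cite{DG} and \cite{AP1}. We shall use the following result of that theory (see \cite{AP1} or Chapter 14 of \cite{Pe}).

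\begin{fact}\label{UIfact}
If $\Psi\in L^\infty(\M_n)$, $\|H_\Psi\|\leq1$ and $\|H_\Psi\|_{\rm e}<1$, then $\cE(\Psi)$ contains a unitary-valued function.
\end{fact}

Both cases are governed by convex problems. For a general profile, the error functions that satisfy (B) form a set that need be neither convex nor weak-$*$ closed.

\subsection{What is proved in this paper?}

Take $\Phi=\bar zI_2$, for which $t_0=t_1=1$. If $\lambda\geq1$ and $b=\lambda-1/\lambda$, then each of the error functions
\[ E_\nu=\begin{pmatrix}\bar z&bz^\nu\\0&\bar z\end{pmatrix},\qquad\nu\geq0, \]
has constant singular values $\lambda$ and $1/\lambda$. So the second singular value can be lowered at the expense of the first. No better exchange is possible, since for every error function $E$ the analytic function $z^2\det E$ equals $1$ at the origin. Observe also that $E_\nu\to\Phi$ in the weak-$*$ topology, so that $\|s_1(E)\|_\infty$ is not lower semicontinuous. This suggests the following questions. \emph{Which singular values can an error function have? Is the best exchange between them always achieved? Does a superoptimal approximation always exist?}

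Section \ref{SecWeights} contains the facts on matrix weights and exterior powers that we need.

In Section \ref{SecRational} we prove our main result, Theorem \ref{MainThm}: \emph{for rational $\Phi$, conditions {\rm(A)}, {\rm(B)} and {\rm(C)} are equivalent for every profile}. For a positive profile they are also equivalent to the inequality
\[ \inf_M\|H_{O_M^{-1}\Phi}\|\leq1. \]
Here $M$ runs over Hermitian trigonometric polynomials whose degree is at most that of a common denominator of $\mathbb{P}_-\Phi$, and $O_M$ is the outer function for which $O_MO_M^*$ has the eigenvectors of $M$ and the eigenvalues $\tau_j^2$. This is the matrix form of the scalar criterion above, and it reduces the problem to one with finitely many parameters.

In Section \ref{SecPareto} we deduce that a rational function has Pareto optimal approximations and that every one of them has an error with constant singular values. For rational functions, this extends the constancy assertion of Theorem \ref{PYfact} from the superoptimal point to the whole set of optimal compromises.

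In Section \ref{SecBounded} we show that, for arbitrary bounded $\Phi$, a positive profile $\tau$ satisfies (C) if and only if $c\tau$ satisfies (A) for all $c>1$. This leads to a version of superoptimal approximation that exists for every bounded function.

In Section \ref{SecExamples} we show that (C) does not imply (B) for functions of class $C^\infty$, and we construct a piecewise smooth $2\times2$ function for which $\Omega_1$ is empty. Thus the existence statement quoted above is false. The results of \cite{AP2} on admissible functions are not affected.

Several ingredients come from earlier work. Matrix weights were brought into superoptimal approximation by Treil \cite{Tr}, and exterior powers appear in \cite{PY} and \cite{CLY}. The reflection argument in Section \ref{SecRational} is familiar from dual extremal problems and from Lempert's stationary discs \cite{Le}. Constancy at a Pareto optimum was proved by Helton and Vityaev \cite{HV} for smooth performance functions under non-degeneracy assumptions. The inequalities in (C) are those of the Weyl--Horn theorem \cite{Ho}, and they play a similar role in the work of Dacorogna and Marcellini \cite{DM} on gradients with prescribed singular values.

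\section{Weights and exterior powers}\label{SecWeights}

By a \emph{weight} we mean a Hermitian function $P\in L^\infty(\M_m)$ such that $P\geq\delta I$ for some $\delta>0$. We say that $P$ \emph{has profile $\tau$} if its eigenvalues are $\tau_0^2,\ldots,\tau_{m-1}^2$. By the Wiener--Masani theorem, $P=OO^*$ with $O$ and $O^{-1}$ in $H^\infty(\M_m)$. We put
\[ \gamma_\Phi(P)=\|H_{O^{-1}\Phi}\|. \]

\begin{lem}\label{WeightLemma}
Let $\Phi\in L^\infty(\M_{m,n})$, let $P$ be a weight, and let $c>0$.
\begin{itemize}
\item[1.] $\gamma_\Phi(P)\leq c$ if and only if $EE^*\leq c^2P$ for some $E\in\cE(\Phi)$.
\item[2.] If $\gamma_\Phi(P)<1$, or if $\gamma_\Phi(P)\leq1$ and $\Phi\in H^\infty+C$, then $EE^*=P$ for some $E\in\cE(\Phi)$.
\item[3.] If $\tau$ is a positive profile and $s_j(E)\leq c\tau_j$ for all $j$, then $EE^*\leq c^2Q$ for some weight $Q$ with profile $\tau$.
\end{itemize}
\end{lem}

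\begin{proof}
We have $O^{-1}\cE(\Phi)=\cE(O^{-1}\Phi)$, and $EE^*\leq c^2P$ means that $\|O^{-1}E\|\leq c$. So assertion 1 is Nehari's theorem.

In assertion 2 we have $\|H_{O^{-1}\Phi}\|_{\rm e}<1$; in the second case this is because $H^\infty+C$ is an algebra. Complete $O^{-1}\Phi$ to a square function by adding zero rows, and apply Theorem \ref{UIfact}. The first $m$ rows of the resulting unitary-valued function form a $U\in\cE(O^{-1}\Phi)$ with $UU^*=I$. Take $E=OU$.

For assertion 3, take $Q=\sum_j\tau_j^2w_jw_j^*$, where $w_0,\ldots,w_{m-1}$ is a measurable orthonormal basis with $EE^*w_j=s_j(E)^2w_j$.
\end{proof}

Unlike the individual singular values, exterior powers behave well under weak limits.

\begin{lem}\label{MinorLemma}
Every bounded sequence in $\cE(\Phi)$ has a subsequence $E_\nu$ such that, for some $E\in\cE(\Phi)$ and all $k$, $\wedge^kE_\nu\to\wedge^kE$ in the weak-$*$ topology. In particular, a uniform limit of profiles satisfying {\rm(C)} satisfies the inequalities in {\rm(C)} for some $E\in\cE(\Phi)$.
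\end{lem}

\begin{proof}
Write $E_\nu=\Phi-F_\nu$ and pass to a subsequence for which $F_\nu\to F$ pointwise in the disc $\D$. The minors of $F_\nu$ converge boundedly and pointwise in $\D$, hence weak-$*$, to those of $F$. Each minor of $E_\nu$ is a linear combination of $1$ and the minors of $F_\nu$, with coefficients in $L^\infty$ that do not depend on $\nu$. The last assertion follows because a pointwise bound on the norm is preserved under weak-$*$ limits.
\end{proof}

We now introduce the weights that appear in the main theorem.

\begin{definition}
Let $\cP_N$ be the set of trigonometric polynomials
\[ M=\sum_{k=-N}^NM_kz^k,\qquad M_k\in\M_m,\quad M_{-k}=M_k^*, \]
that have $m$ distinct eigenvalues at all but finitely many points of $\T$. Let $\Pi_0^M,\ldots,\Pi_{m-1}^M$ be the spectral projections of $M$, in decreasing order of the eigenvalues. For a positive profile $\tau$, put
\[ P_{M,\tau}=\sum_{j=0}^{m-1}\tau_j^2\,\Pi_j^M. \]
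\end{definition}

\begin{lem}\label{HellyLemma}
Every sequence in $\cP_N$ has a subsequence $M_\nu$ such that $P_{M_\nu,\tau}$ converges almost everywhere to a weight with profile $\tau$.
\end{lem}

\begin{proof}
Write $\zeta=(1+ix)/(1-ix)$ with $x\in\R$. Let $f(M,x)$ be the real or imaginary part of an entry of $\Pi_j^M(\zeta)$, and put $f(M,x)=0$ if $M(\zeta)$ has a multiple eigenvalue. Then $|f|\leq1$, and $f$ is a semialgebraic function of $x$ and the coefficients of $M$.

By the monotonicity theorem and uniform finiteness for semialgebraic families (Chapter 3 of \cite{vdD}), there is a number $K$ with the following property. For every $M$, one can remove at most $K$ points from $\R$ so that $f(M,\cdot)$ is monotone on each remaining interval. The functions $f(M,\cdot)$ therefore have uniformly bounded variation. By Helly's selection theorem, all the $\Pi_j^{M_\nu}$ converge almost everywhere along a subsequence. The limits are mutually orthogonal projections of rank one.
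\end{proof}

The last lemma of this section allows us to discard the zero entries of a profile.

\begin{lem}\label{RankLemma}
Let $\theta$ be inner, let $\theta E\in H^\infty(\M_{m,n})$, and suppose that $E$ has rank at most $r$ on $\T$, where $1\leq r\leq m$. Then $E=\Theta E_1$, where $\Theta$ is an $m\times r$ inner function and $\theta E_1\in H^\infty(\M_{r,n})$. Multiplication by $\Theta$ maps $\cE(E_1)$ into $\cE(E)$ and preserves non-zero singular values.
\end{lem}

\begin{proof}
Append constant columns to $\theta E$ so as to obtain a bounded analytic function of rank $r$ almost everywhere, and let $\Theta$ be its inner factor. The last assertion holds because $\Theta$ is analytic and $\Theta^*\Theta=I_r$.
\end{proof}

\section{Rational matrix functions}\label{SecRational}

To pass from (C) to (A) we shall minimize an integral functional that measures the failure of the inequalities in (C). We begin with its integrand.

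Fix $p\geq2$. Let $\tau_0\geq\ldots\geq\tau_{m-1}>0$ be numbers, and let $\Delta$ be the cone of vectors $\mu$ with $\mu_0\geq\ldots\geq\mu_{m-1}\geq0$. For $A\in\M_{m,n}$ put
\[ u_\mu(\tau,A)=\sum_{j=0}^{m-1}\mu_j\left(1+\log\frac{s_j(A)^p}{\tau_j^p\,\mu_j}\right),\qquad\psi(\tau,A)=\sup_{\mu\in\Delta}u_\mu(\tau,A). \]
Here and below, terms with zero coefficient are omitted. With $\mu_m=0$, summation by parts gives
\begin{equation}\label{Abel}
u_\mu(\tau,A)=\sum_{j=0}^{m-1}\mu_j(1-\log\mu_j)+p\sum_{k=1}^m(\mu_{k-1}-\mu_k)\log\frac{\|\wedge^kA\|}{\tau_0\cdots\tau_{k-1}}.
\end{equation}
Each $u_\mu$ is continuous with values in $[-\infty,\infty)$, so $\psi$ is lower semicontinuous.

\begin{lem}\label{PsiLemma}
The function $\psi$ has the following properties.
\begin{itemize}
\item[1.] $(\|A\|/\tau_0)^p\leq\psi(\tau,A)\leq m(\|A\|/\tau_{m-1})^p$. If $\|\wedge^kA\|\leq\tau_0\cdots\tau_{k-1}$ for all $k$, then $\psi(\tau,A)\leq m$.
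\item[2.] If $X\in\M_m$ and $\|X\|<1$, then
\[ (1-\|X\|)^p\psi(\tau,A)\leq\psi(\tau,(I+X)A)\leq(1+\|X\|)^p\psi(\tau,A). \]
\end{itemize}
Suppose, in addition, that $A$ has rank $m$, and let $w_0,\ldots,w_{m-1}$ be an orthonormal basis with $AA^*w_j=s_j(A)^2w_j$.
\begin{itemize}
\item[3.] The supremum is attained at exactly one $\mu\in\Delta$. The matrix $\Lambda=\sum_j\mu_jw_jw_j^*$ does not depend on the basis, $\tr\Lambda=\psi(\tau,A)$, and
\begin{equation}\label{Derivative}
\frac{d}{d\eps}\Big|_{\eps=0}\psi(\tau,(I+\eps X)A)=p\re\tr(\Lambda X),\qquad X\in\M_m.
\end{equation}
\item[4.] If $\Lambda$ has $m$ distinct non-zero eigenvalues, then $s_j(A)=\tau_j\mu_j^{1/p}$ for all $j$.
\end{itemize}
\end{lem}

\begin{proof}
For the lower bound in assertion 1, take $\mu=((\|A\|/\tau_0)^p,0,\ldots,0)$. The upper bound follows from the inequality $y(1+\log(a/y))\leq a$. The same inequality with $a=1$, together with \eqref{Abel}, gives the last part of assertion 1.

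The function $\psi$ is non-decreasing in each singular value. The substitution $\mu\mapsto c^p\mu$ shows that $\psi(\tau,cA)=c^p\psi(\tau,A)$ for $c>0$. This proves assertion 2.

To prove assertion 3, define on $[0,\infty)^m$ the function
\[ \chi(\mu)=\sum_j\mu_j(\log\mu_j-1)+p\max_\sigma\sum_j\mu_{\sigma(j)}\log\tau_j, \]
where $\sigma$ runs over all permutations. It is continuous, symmetric, strictly convex and of superlinear growth. Hence, for every $x\in\R^m$, the maximum
\[ g(x)=\max_\mu\big(p\langle\mu,x\rangle-\chi(\mu)\big) \]
is attained at a unique point $\mu(x)$. It follows that $g$ is a symmetric convex function of class $C^1$, with gradient $p\mu(x)$. By uniqueness, $x_i=x_j$ implies $\mu_i(x)=\mu_j(x)$. If $x$ is non-increasing, then $\mu(x)\in\Delta$ by uniqueness and the rearrangement inequality. For $\mu\in\Delta$, the maximum in $\chi$ is attained at the identity permutation. Thus
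\[ \psi(\tau,A)=g(\log s_0(A),\ldots,\log s_{m-1}(A)), \]
the maximizer is unique, and $\Lambda$ is well defined.

By Rellich's theorem, the matrix $(I+\eps X)AA^*(I+\eps X)^*$ has eigenvalues $\lambda_j(\eps)$ and orthonormal eigenvectors $w_j(\eps)$ that are analytic in the real parameter $\eps$. Moreover,
\[ \lambda_j'(0)=2\lambda_j(0)\re\langle Xw_j(0),w_j(0)\rangle. \]
Since $g$ is symmetric, the chain rule gives \eqref{Derivative}. Taking $X=I$ and using homogeneity, we get $\tr\Lambda=\psi(\tau,A)$.

In assertion 4, $\mu$ is an interior point of $\Delta$. Hence the partial derivatives $\partial u_\mu/\partial\mu_j=\log\big(s_j(A)^p/(\tau_j^p\mu_j)\big)$ vanish.
\end{proof}

\begin{lem}\label{LscLemma}
Let $\tau$ be a positive profile. The functional
\[ \cI(Y)=\int_\T\psi(\tau,Y),\qquad Y\in H^p(\M_{m,n}), \]
is lower semicontinuous with respect to locally uniform convergence in $\D$.
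\end{lem}

\begin{proof}
Let $\mathsf P$ denote the Poisson integral, and extend the profile to $\D$ by $\log\tau_j(z)=\mathsf P[\log\tau_j](z)$. Since $\wedge^kY\in H^{p/k}$, we have $\log\|\wedge^kY(z)\|\leq\mathsf P[\log\|\wedge^kY\|](z)$. So, by \eqref{Abel},
\[ u_\mu(\tau(z),Y(z))\leq\mathsf P[u_\mu(\tau,Y)](z)\leq\mathsf P[\psi(\tau,Y)](z),\qquad\mu\in\Delta. \]
Take the supremum over $\mu$ and integrate over the circle of radius $r<1$. We get $\cI_r(Y)\leq\cI(Y)$, where $\cI_r(Y)$ is the mean of $\psi(\tau(z),Y(z))$ over that circle.

Since $\psi$ is non-negative and lower semicontinuous, Fatou's lemma shows that $\cI(Y)\leq\liminf_{r\to1}\cI_r(Y)$. It also shows that each $\cI_r$ is lower semicontinuous. Hence so is $\cI=\sup_r\cI_r$.
\end{proof}

We can now prove the main result. Its hypothesis holds for some $N$ precisely when $\mathbb{P}_-\Phi$ is rational.

\begin{thm}\label{MainThm}
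Let $\Phi\in L^\infty(\M_{m,n})$, and suppose that $\theta\Phi\in H^\infty(\M_{m,n})$ for a Blaschke product $\theta$ of degree $N<\infty$. Then conditions {\rm(A)}, {\rm(B)} and {\rm(C)} are equivalent for every profile $\tau$. If $\tau$ is positive, they are also equivalent to
\begin{equation}\label{CondD}
\inf_{M\in\cP_N}\gamma_\Phi(P_{M,\tau})\leq1.
\end{equation}
\end{thm}

\begin{proof}
Suppose first that $\tau$ is positive. We show in Steps 1--4 that (C) implies \eqref{CondD}, and in Step 5 that \eqref{CondD} implies (A).

Assume (C), and fix $z_0\in\D\setminus\{0\}$ with $\theta(z_0)\neq0$. Since $\gamma_\Phi(P_{M,c\tau})=\gamma_\Phi(P_{M,\tau})/c$, it is enough to prove \eqref{CondD} for $c\tau$, with $c>1$ arbitrary. After this change of profile we may add a small constant matrix to the error function in (C) without violating the inequalities. We may thus assume that (C) holds with an error function $E_*$ such that $Y_*=\theta E_*$ has rank $m$ at $z_0$.

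\smallskip
\emph{Step 1: an extremal problem.} Let $J_k=(\,I_k\ \ 0\,)\in\M_{k,m}$, and put
\[ \ell(A)=\sum_{k=1}^m\log\det(J_kAA^*J_k^*),\qquad A\in\M_{m,n}. \]
This function is continuous with values in $[-\infty,\infty)$, and it is finite exactly when $A$ has rank $m$. For $p\geq2$ we minimize
\[ \cJ(Y)=\cI(Y)-\ell(Y(z_0))\quad\text{over}\quad Y\in\theta\Phi+\theta H^p(\M_{m,n}). \]

Below, $C_1,C_2,C_3$ are constants independent of $p$. By Lemma \ref{PsiLemma},
\[ \|Y\|_p\leq\|\tau_0\|_\infty\,\cI(Y)^{1/p}. \]
Also, $\|Y(z_0)\|\leq(1-|z_0|)^{-1}\|Y\|_p$ and $\ell(A)\leq m(m+1)\log\|A\|$. Therefore
\[ \ell(Y(z_0))\leq C_1+m(m+1)\log^+\cI(Y). \]
On the other hand, $\cJ(Y_*)\leq m-\ell(Y_*(z_0))<\infty$. It follows that $\cJ$ is bounded below, and that $\cJ(Y)\leq\cJ(Y_*)$ implies
\begin{equation}\label{IBound}
\cI(Y)\leq C_2.
\end{equation}
Hence a minimizing sequence is bounded in $H^p$. A subsequence converges locally uniformly to a function $Y\in\theta\Phi+\theta H^p(\M_{m,n})$. By Lemma \ref{LscLemma}, $Y$ is a minimizer, and so it satisfies \eqref{IBound}.

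\smallskip
\emph{Step 2: the Euler equation.} The matrix $Y(z_0)$ has rank $m$, so $Y$ has rank $m$ almost everywhere on $\T$. Let $\mu_j(\zeta)$, $w_j(\zeta)$ and $\Lambda(\zeta)$ be associated with $\tau(\zeta)$ and $Y(\zeta)$ as in Lemma \ref{PsiLemma}. The function $\Lambda$ is measurable by \eqref{Derivative}, it is positive semidefinite, and $\int\tr\Lambda=\cI(Y)$.

Put $Q=Y(z_0)Y(z_0)^*$. For $X\in\M_m$,
\[ \frac{d}{d\eps}\Big|_{\eps=0}\ell((I+\eps X)Y(z_0))=2\re\tr(LX),\qquad L=\sum_{k=1}^mQJ_k^*(J_kQJ_k^*)^{-1}J_k. \]
The $k$th summand of $L$ has the block form $\left(\begin{smallmatrix}I_k&0\\ *&0\end{smallmatrix}\right)$. Thus $L$ is lower triangular, and \emph{its eigenvalues are $m,m-1,\ldots,1$, whatever the value of $Y(z_0)$}. This property is the reason for including $\ell$ in the functional.

For $G\in H^\infty(\M_m)$, the functions $(I+\eps\theta G)Y$ belong to $\theta\Phi+\theta H^p(\M_{m,n})$. Assertion 2 of Lemma \ref{PsiLemma} allows us to differentiate $\cJ$ along this family under the integral sign. The derivative vanishes at $\eps=0$. Using both $G$ and $iG$, we obtain
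\begin{equation}\label{Euler}
p\int_\T\tr(\theta\Lambda G)=2\theta(z_0)\tr(LG(z_0)),\qquad G\in H^\infty(\M_m).
\end{equation}

\smallskip
\emph{Step 3: reflection.} By Cauchy's formula, $G(z_0)=\int_\T Gz/(z-z_0)$. So \eqref{Euler} says that
\[ \theta\Lambda-\frac{2\theta(z_0)}{p}\,\frac{z}{z-z_0}\,L\in zH^1(\M_m). \]
In other words, $R=\bar z(z-z_0)\theta\Lambda$ belongs to $H^1(\M_m)$, and $R(z_0)=2\theta(z_0)L/p$.

On $\T$ we can write $\theta=z^N\bar q/q$, where $q$ is a polynomial without zeros in the closed disc. Put
\[ \rho=|q|^2|z-z_0|^2,\qquad M=\rho\Lambda. \]
Then
\begin{equation}\label{MFormula}
M=z^{-N}q^2(1-\bar z_0z)R.
\end{equation}
Hence the Fourier coefficients of $M$ of index less than $-N$ vanish. Since $M$ is Hermitian, it is a trigonometric polynomial of degree at most $N$.

We regard $M$ as a Laurent polynomial, so that \eqref{MFormula} also holds in $\D\setminus\{0\}$. Then $M(z_0)$ is a non-zero multiple of $L$. The determinant of $M(z)$ and the discriminant of its characteristic polynomial are therefore Laurent polynomials that do not vanish at $z_0$. Each of them has finitely many zeros on $\T$. Thus $M\in\cP_N$, and $\Lambda$ has $m$ distinct non-zero eigenvalues almost everywhere.

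\smallskip
\emph{Step 4: the uniform estimate.} It follows that $w_jw_j^*=\Pi_j^M$. By assertion 4 of Lemma \ref{PsiLemma},
\[ YY^*=\sum_{j=0}^{m-1}\tau_j^2\mu_j^{2/p}\,\Pi_j^M\leq\|\Lambda\|_\infty^{2/p}P_{M,\tau}. \]
The function $\Lambda=M/\rho$ lies in a finite-dimensional space of bounded functions that does not depend on $p$. Therefore
\[ \|\Lambda\|_\infty\leq C_3\int_\T\tr\Lambda\leq C_2C_3. \]
In particular $Y$ is bounded, and so $\bar\theta Y\in\cE(\Phi)$. By Lemma \ref{WeightLemma},
\[ \gamma_\Phi(P_{M,\tau})\leq(C_2C_3)^{1/p}. \]
Letting $p\to\infty$, we obtain \eqref{CondD}.

\smallskip
\emph{Step 5: passage to the limit.} Assume \eqref{CondD}. By Lemma \ref{WeightLemma}, there are $M_\nu\in\cP_N$, $E_\nu\in\cE(\Phi)$ and $c_\nu\to1$ such that $E_\nu E_\nu^*\leq c_\nu^2P_{M_\nu,\tau}$. Equivalently,
\[ \begin{pmatrix}c_\nu^2P_{M_\nu,\tau}&E_\nu\\E_\nu^*&I\end{pmatrix}\geq0. \]
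By Lemmas \ref{MinorLemma} and \ref{HellyLemma}, we may assume that $E_\nu\to E\in\cE(\Phi)$ weak-$*$, and that $P_{M_\nu,\tau}$ converges boundedly almost everywhere to a weight $P$ with profile $\tau$. Positivity is preserved in the limit, so $EE^*\leq P$ and $\gamma_\Phi(P)\leq1$. Since $\Phi\in H^\infty+C$, Lemma \ref{WeightLemma} yields an error function $E'$ with $E'E'^*=P$. This is (A).

\smallskip
Finally, suppose that $\tau$ has exactly $r<m$ non-zero entries and that $E$ satisfies the inequalities in (C). If $r=0$, then $E=0$ and (A) holds. Otherwise $E$ has rank at most $r$, and we write $E=\Theta E_1$ as in Lemma \ref{RankLemma}. The function $E_1$ satisfies the inequalities in (C) for the positive profile $(\tau_0,\ldots,\tau_{r-1})$. So some $E_1'\in\cE(E_1)$ has exactly these singular values, and $\Theta E_1'$ is the error function required in (A).
\end{proof}

\begin{rmk}
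The set $\cP_N$ depends on $(2N+1)m^2$ real parameters and is the same for all profiles. Each number $\gamma_\Phi(P_{M,\tau})$ is the norm of a Hankel operator of finite rank. Consider, for instance, the Nevanlinna--Pick problem $Y(z_i)=A_i$ at $N$ distinct points of $\D$. By Theorem \ref{MainThm} and Pick's theorem, a positive profile $\tau$ is the list of singular values of a solution $Y\in H^\infty(\M_{m,n})$ if and only if, for every $c>1$, there is an $M\in\cP_N$ such that
\[ \left(\frac{c^2O_M(z_i)O_M(z_k)^*-A_iA_k^*}{1-z_i\bar z_k}\right)_{i,k=1}^N\geq0. \]
Here $O_MO_M^*=P_{M,\tau}$ is the Wiener--Masani factorization.
\end{rmk}

\section{Pareto optimal approximations}\label{SecPareto}

We now turn to constant profiles, which we regard as points of $\R^m$ and compare entry by entry. Let $\cT(\Phi)$ and $\cK(\Phi)$ be the sets of constant profiles that satisfy (B) and (C), respectively. By Lemma \ref{MinorLemma}, $\cK(\Phi)$ is always closed. For $E\in\cE(\Phi)$, put
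\[ \mathbf s(E)=(\|s_0(E)\|_\infty,\ldots,\|s_{m-1}(E)\|_\infty). \]

\begin{definition}
An error function $E=\Phi-F$, or the approximation $F$, is \emph{Pareto optimal} if every $E'\in\cE(\Phi)$ with $\mathbf s(E')\leq\mathbf s(E)$ satisfies $\mathbf s(E')=\mathbf s(E)$.
\end{definition}

Superoptimal approximations are Pareto optimal. So are all the functions $E_\nu$ of the example in Section \ref{intro}, which shows that a Pareto optimal error function is not determined by its singular values.

\begin{thm}\label{ParetoThm}
Suppose that $\Phi\in L^\infty(\M_{m,n})$ and that $\mathbb{P}_-\Phi$ is rational.
\begin{itemize}
\item[1.] The set $\cT(\Phi)$ equals $\cK(\Phi)$ and is closed. For every $E'\in\cE(\Phi)$ there is a Pareto optimal $E\in\cE(\Phi)$ with $\mathbf s(E)\leq\mathbf s(E')$.
\item[2.] Every Pareto optimal error function $E$ has constant singular values. More precisely, if $\mathbf s(E)$ has $r\geq1$ non-zero entries, then
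\[ E=\Theta OU. \]
Here $\Theta$ is an $m\times r$ inner function, $O$ is invertible in $H^\infty(\M_r)$ and has constant singular values, and $U\in(H^\infty+C)(\M_{r,n})$ is very badly approximable with $UU^*=I_r$.
\end{itemize}
\end{thm}

\begin{proof}
The equality $\cT(\Phi)=\cK(\Phi)$ is part of Theorem \ref{MainThm}. Minimize $\tau_0+\ldots+\tau_{m-1}$ over the non-empty compact set $\{\tau\in\cT(\Phi):\tau\leq\mathbf s(E')\}$. An error function that satisfies (B) for a minimizer is Pareto optimal. This proves assertion 1.

Now let $E$ be Pareto optimal, and let $\tau_0,\ldots,\tau_{r-1}$ be the non-zero entries of $\mathbf s(E)$. Write $E=\Theta E_1$ as in Lemma \ref{RankLemma}. Then $E_1$ is Pareto optimal in $\cE(E_1)$. By Lemma \ref{WeightLemma}, $E_1E_1^*\leq OO^*$ for some $O$ that is invertible in $H^\infty(\M_r)$ and has singular values $\tau_0,\ldots,\tau_{r-1}$. The function $U=O^{-1}E_1$ belongs to $H^\infty+C$, and $\|U\|_\infty\leq1$.

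Let $U'$ be the superoptimal error function of $U$, and put $t=t_{r-1}(U)\leq1$. Then $OU'\in\cE(E_1)$, and
\[ \|\wedge^k(OU')\|\leq\tau_0\cdots\tau_{k-1}\quad(k<r),\qquad\|\wedge^r(OU')\|\leq t\,\tau_0\cdots\tau_{r-1}. \]
By Theorem \ref{MainThm}, $(\tau_0,\ldots,\tau_{r-2},t\tau_{r-1})\in\cT(E_1)$. Pareto optimality forces $t=1$, so that $t_j(U)=1$ for all $j$. Since $\|U\|_\infty\leq1$, zero is a superoptimal approximation of $U$. By Theorem \ref{PYfact}, all singular values of $U$ equal $1$. Hence $UU^*=I_r$ and $E_1E_1^*=OO^*$.
\end{proof}

In particular, the factor $U$ has thematic factorizations, to which the results of \cite{AP2} and \cite{Co} apply. We record one more consequence of Theorem \ref{ParetoThm}.

\begin{cor}\label{ConstrainedCor}
Suppose that $\mathbb{P}_-\Phi$ is rational, $c\geq\|H_\Phi\|$ and $0\leq j<m$. Then
\[ \inf\{\|s_j(E)\|_\infty:\ E\in\cE(\Phi),\ \|E\|_\infty\leq c\} \]
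is attained at an error function with constant singular values.
\end{cor}

\section{Arbitrary bounded matrix functions}\label{SecBounded}

Without rationality, (C) still describes the possible singular values up to an arbitrarily small loss. The proof rests on the following theorems of Horn \cite{Ho} and of Douglas and Rudin \cite{DR}.

\begin{fact}\label{HornFact}
Let $a_0\geq\ldots\geq a_{m-1}\geq0$ and $b_0\geq\ldots\geq b_{m-1}\geq0$. Suppose that $a_0\cdots a_{k-1}\leq b_0\cdots b_{k-1}$ for $1\leq k\leq m$, with equality for $k=m$. Then some upper triangular matrix has diagonal $(a_j)$ and singular values $(b_j)$.
\end{fact}

\begin{fact}\label{DRfact}
The functions $\bar\vartheta f$, with $\vartheta$ inner and $f\in H^\infty$, are norm dense in $L^\infty$.
\end{fact}

\begin{thm}\label{RelaxThm}
Let $\Phi\in L^\infty(\M_{m,n})$. A positive profile $\tau$ satisfies {\rm(C)} if and only if $c\tau$ satisfies {\rm(A)} for every $c>1$.
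\end{thm}

\begin{proof}
The ``if'' part follows from Lemma \ref{MinorLemma}.

For the converse, consider first a single matrix $A$ and numbers $\tau_0\geq\ldots\geq\tau_{m-1}>0$ such that $\|\wedge^kA\|\leq\tau_0\cdots\tau_{k-1}$ for all $k$. Decrease $\tau_{m-1}$ until equality holds for $k=m$. Theorem \ref{HornFact} then gives an upper triangular $T=(T_{ik})$ with diagonal $(s_j(A))$ and $s_j(T)\leq\tau_j$.

The matrix $T(\omega)=(\omega^{k-i}T_{ik})$ is a polynomial in $\omega$. For $|\omega|=1$ it is unitarily equivalent to $T$. Write $A=V\,(\,T(0)\ \ 0\,)\,W$ with $V$ and $W$ unitary, and replace $T(0)$ by $T(\omega)$. We obtain matrices $B_1,\ldots,B_{m-1}$ such that
\[ s_j(A+\omega B_1+\ldots+\omega^{m-1}B_{m-1})\leq\tau_j,\qquad|\omega|=1. \]

Now let $E\in\cE(\Phi)$ satisfy the inequalities in (C), and let $\eps>0$. Up to a null set, divide $\T$ into finitely many measurable sets on which $E$ and the $\tau_j$ vary by less than $\eps$. Apply the preceding construction at one point of each set. This gives finitely valued matrix functions $B_k$ such that
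\[ s_j\Big(E+\sum_{k=1}^{m-1}\omega^kB_k\Big)\leq\tau_j+2\eps,\qquad|\omega|=1. \]
Apply Theorem \ref{DRfact} to all entries of the $B_k$ and multiply the inner functions together. We get a single inner function $\vartheta$ and $Y_k\in H^\infty(\M_{m,n})$ with $\|B_k-\bar\vartheta Y_k\|_\infty<\eps/m$. The function
\[ E'=E+\sum_{k=1}^{m-1}\vartheta^{k-1}Y_k \]
belongs to $\cE(\Phi)$. Taking $\omega=\vartheta(\zeta)$ above, we see that $s_j(E')\leq\tau_j+3\eps$.

Given $c>1$, choose $\eps$ so small that $s_j(E')\leq\sqrt c\,\tau_j$. By Lemma \ref{WeightLemma}, some weight $P$ with profile $c\tau$ satisfies $\gamma_\Phi(P)\leq1/\sqrt c<1$. By the same lemma, some error function $E''$ satisfies $E''E''^*=P$.
\end{proof}

The theorem provides a substitute for superoptimal approximation that is available for all bounded functions.

\begin{cor}\label{SubstituteCor}
For every $\Phi\in L^\infty(\M_{m,n})$, the closure of $\cT(\Phi)$ is $\cK(\Phi)$. This set has a lexicographically least element $\hat t$, and there is an $F\in H^\infty(\M_{m,n})$ such that
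\begin{equation}\label{Generalized}
\|\wedge^k(\Phi-F)\|\leq\hat t_0\cdots\hat t_{k-1},\qquad1\leq k\leq m.
\end{equation}
If $\Phi$ is admissible, then $\hat t_j=t_j$ for all $j$, and the superoptimal approximation is the only solution of \eqref{Generalized}.
\end{cor}

\begin{proof}
The set $\cK(\Phi)$ is closed and contains $\cT(\Phi)$. If $\tau\in\cK(\Phi)$ and $\eps>0$, then the constant profile with entries $(1+\eps)(\tau_j+\eps)$ belongs to $\cT(\Phi)$ by Theorem \ref{RelaxThm}. This proves the first assertion. The sets $\{\tau\in\cK(\Phi):\tau_0\leq c\}$ are compact, so $\hat t$ exists. The existence of $F$ is condition (C) for $\hat t$.

Let $\Phi$ be admissible, and let $F$ satisfy \eqref{Generalized}. Suppose that $\hat t_i=t_i$ and $F\in\Omega_i$ for all $i<j$. Since $(t_0,\ldots,t_{m-1})\in\cK(\Phi)$, we have $\hat t_j\leq t_j$. By Theorem \ref{PYfact}, $s_i(\Phi-F)=t_i$ for $i<j$. If these numbers are all non-zero, then \eqref{Generalized} with $k=j+1$ gives $s_j(\Phi-F)\leq\hat t_j$. Otherwise $s_j(\Phi-F)=0$. In both cases $F\in\Omega_j$ and $\hat t_j=t_j$, and we conclude by induction.
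\end{proof}

\section{Matrix functions with no superoptimal approximation}\label{SecExamples}

In this section $m=n=2$ and $d=1/4$. We first construct functions for which the inequalities in (C), with $\tau=(1,d)$, have only one solution.

\begin{lem}\label{PinLemma}
Let $a$, $x_0$ and $x_1$ be measurable functions on $\T$ with $2/3\leq a\leq1$ and $0\leq x_0\leq x_1$. Suppose that $x_1=0$ wherever $a<1$, and that $x_0<x_1$ on a set of positive measure. Suppose also that $g_0,g_1\in zH^\infty$ satisfy
\[ |g_0|=\frac1{a+x_0},\qquad|g_1|=\frac1{d/a+x_1}, \]
and put
\begin{equation}\label{ExampleDef}
\Phi=\diag(\varphi_0,\varphi_1),\qquad\varphi_0=a\,\frac{\bar g_0}{|g_0|},\quad\varphi_1=\frac da\,\frac{\bar g_1}{|g_1|}.
\end{equation}
If $F\in H^\infty(\M_2)$, $\|\Phi-F\|\leq1$ and $|\det(\Phi-F)|\leq d$, then $F=0$.
\end{lem}

\begin{proof}
Put $G=\diag(g_0,g_1)$, $V=\diag(g_0/|g_0|,g_1/|g_1|)$, $X=\diag(x_0,x_1)$ and $A=V(\Phi-F)$. Then $\|A\|\leq1$ and $|\det A|\leq d$. Since $VG^{-1}=V\Phi+X$, we have $VG^{-1}(I-GF)=A+X$. Hence
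\begin{equation}\label{DetRatio}
\det(I-GF)=\frac{\det(A+X)}{(a+x_0)(d/a+x_1)}.
\end{equation}
We claim that this function has modulus at most $1$. This is clear where $X=0$. At the remaining points $a=1$, and
\[ \det(A+X)=\det A+(x_1-x_0)A_{00}+x_0\tr A+x_0x_1. \]
Now $|A_{00}|\leq1$, and $|\tr A|\leq s_0(A)+s_1(A)\leq1+s_0(A)s_1(A)\leq1+d$. Therefore
\[ |\det(A+X)|\leq d+(x_1-x_0)+x_0(1+d)+x_0x_1=(1+x_0)(d+x_1), \]
which proves the claim.

The left-hand side of \eqref{DetRatio} belongs to $H^\infty$ and equals $1$ at the origin. So it is identically $1$. On the set where $x_0<x_1$, this forces $A_{00}=1$ and $\det A=d$. A contraction with $A_{00}=1$ is diagonal, so $A=\diag(1,d)=V\Phi$ on that set. Thus $F$ vanishes on a set of positive measure, and $F=0$.
\end{proof}

\begin{thm}\label{ExampleThm}
There are diagonal $2\times2$ matrix functions $\Phi_0$ and $\Phi_1$ with the following properties.
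\begin{itemize}
\item[1.] $\Phi_0$ is of class $C^\infty$. The function $\Phi_1$ is of class $C^\infty$ except for a jump at one point, and $\|H_{\Phi_1}\|=\|H_{\Phi_1}\|_{\rm e}=1$.
\item[2.] For $\Phi=\Phi_0$ and for $\Phi=\Phi_1$,
\[ \inf\{\|s_1(E)\|_\infty:\ E\in\cE(\Phi),\ \|E\|_\infty\leq1\}=1/4, \]
and the infimum is not attained.
\end{itemize}
In particular, $(1,1/4)\in\cK(\Phi_0)\setminus\cT(\Phi_0)$, and $\Phi_1$ has no superoptimal approximation.
\end{thm}

\begin{proof}
Let $\T_+=\{\zeta\in\T:\re\zeta\geq0\}$. Choose $a\in C^\infty$ with $a=1$ on $\T_+$ and $2/3\leq a<1$ elsewhere. Choose $\beta\in C^\infty$, supported in $\T_+$, with $0\leq\beta\leq1$ and $\beta=1$ near the point $1$. For $\kappa=0$ or $1$, put
\[ x_0=\beta\,(2|1-z|^{-\kappa}-1),\qquad x_1=\beta\,(2|1-z|^{-\kappa}-d). \]
The functions $|1-z|^\kappa(a+x_0)$ and $|1-z|^\kappa(d/a+x_1)$ equal $2$ near the point $1$, so they are positive and of class $C^\infty$. Let $h_0$ and $h_1$ be outer functions whose moduli are their reciprocals. Then $h_0$ and $h_1$ are of class $C^\infty$ and have no zeros on $\T$. The functions
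\[ g_j=z(1-z)^\kappa h_j,\qquad j=0,1, \]
satisfy the hypotheses of Lemma \ref{PinLemma}. We define $\Phi_\kappa$ by \eqref{ExampleDef}.

The smoothness assertions are clear. For $\kappa=1$, the one-sided limits of $\varphi_0$ at the point $1$ are opposite numbers of modulus $1$. The essential norm of a Hankel operator with piecewise continuous symbol is half the largest jump of the symbol (Chapter 1 of \cite{Pe}). Hence
\[ 1=\|H_{\varphi_0}\|_{\rm e}\leq\|H_{\Phi_1}\|_{\rm e}\leq\|H_{\Phi_1}\|\leq\|\Phi_1\|_\infty=1. \]
This proves assertion 1.

Let $\Phi=\Phi_\kappa$. An error function with $s_0\leq1$ and $s_1\leq d$ would equal $\Phi$, by Lemma \ref{PinLemma}. But $s_1(\Phi)=d/a>d$ outside $\T_+$. So there is no such error function, and it remains to show that the infimum is at most $d$.

Let $\Gamma=\{\zeta\in\T:\re\zeta\geq-1/2\}$. Polynomials are dense in the continuous functions on this arc, so there is a polynomial $f$ such that
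\[ \re\big((-z)^\kappa zh_0f\big)\geq1\quad\text{on }\Gamma. \]
Since $(1-z)^2=-z|1-z|^2$ on $\T$, we have, for some $c>0$,
\[ \re\big((1-z)^\kappa f\bar\varphi_0\big)=\frac{a\,|1-z|^\kappa}{|h_0|}\re\big((-z)^\kappa zh_0f\big)\geq c\,|1-z|^\kappa\quad\text{on }\Gamma. \]
Put $e=\varphi_0-\eps(1-z)^\kappa f$. If $\eps>0$ is small enough, then $|e|^2\leq1-c\eps|1-z|^\kappa$ on $\Gamma$. The same inequality holds outside $\Gamma$, since there $|\varphi_0|=a$ is bounded away from $1$. Thus $\log(1-|e|^2)$ is integrable. As $|\varphi_1|\leq3/8$, there is a $y\in H^\infty$ with
\[ |y|^2=(1-|e|^2)(1-|\varphi_1|^2). \]
Consider the error function
\[ E=\begin{pmatrix}e&y\\0&\varphi_1\end{pmatrix}\in\cE(\Phi). \]
It satisfies $\tr E^*E=1+|\det E|^2$. Its singular values are therefore $1$ and
\[ |\det E|=|e\varphi_1|\leq d+\eps\|f\|_\infty. \]
Letting $\eps\to0$, we obtain assertion 2.

Finally, $\Omega_0(\Phi_1)$ consists of all $F$ with $\|\Phi_1-F\|_\infty\leq1$. So assertion 2 says that $\Omega_1(\Phi_1)$ is empty.
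\end{proof}

\begin{rmk}
The same failure occurs at every level $j\geq1$. Let $\Phi=\diag(2\bar zI_{j-1},\Phi_1)$. An error function of norm at most $2$ must have $2\bar zI_{j-1}$ as its upper left block, and so its off-diagonal blocks vanish. It follows that $t_{j-1}(\Phi)=1=\|H_\Phi\|_{\rm e}$ and $\Omega_j(\Phi)=\emptyset$. On the other hand, the reduction procedure of \cite{PT} shows that $\Omega_j$ is non-empty whenever $\Omega_{j-1}$ is non-empty and $t_{j-1}>\|H_\Phi\|_{\rm e}$. This sufficient condition for existence is therefore sharp.
\end{rmk}

\begin{rmk}
The function $\Phi_0$ shows that Theorem \ref{MainThm}, assertion 1 of Theorem \ref{ParetoThm} and Corollary \ref{ConstrainedCor} fail if rationality is replaced by infinite smoothness. We do not know whether (C) implies (A) for all real-analytic matrix functions.
\end{rmk}

\begin{thebibliography}{AAK}

\bibitem[AAK]{AAK} V.M. Adamyan, D.Z. Arov and M.G. Krein, \emph{Infinite Hankel block matrices and related problems of extension}, Izv. Akad. Nauk Armyan. SSR Ser. Mat. \textbf{6} (1971), 87--112.

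\bibitem[AP1]{AP1} R.B. Alexeev and V.V. Peller, \emph{Unitary interpolants and factorization indices of matrix functions}, J. Funct. Anal. \textbf{179} (2001); arXiv:math/0101224.

\bibitem[AP2]{AP2} R.B. Alexeev and V.V. Peller, \emph{Invariance properties of thematic factorizations of matrix functions}, J. Funct. Anal. \textbf{179} (2001); arXiv:math/0101182.

\bibitem[CLY]{CLY} D. Chiotis, Z.A. Lykova and N.J. Young, \emph{Exterior products of operators and superoptimal analytic approximation}, arXiv:2004.06415.

\bibitem[Co]{Co} A.A. Condori, \emph{Monotone thematic factorizations of matrix functions}, arXiv:0908.4284.

\bibitem[DM]{DM} B. Dacorogna and P. Marcellini, \emph{Implicit partial differential equations}, Birkh\"auser, Boston, 1999.

\bibitem[DR]{DR} R.G. Douglas and W. Rudin, \emph{Approximation by inner functions}, Pacific J. Math. \textbf{31} (1969), 313--320.

\bibitem[vdD]{vdD} L. van den Dries, \emph{Tame topology and o-minimal structures}, Cambridge University Press, 1998.

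\bibitem[DG]{DG} H. Dym and I. Gohberg, \emph{Unitary interpolants, factorization indices and infinite Hankel block matrices}, J. Funct. Anal. \textbf{54} (1983), 229--289.

\bibitem[HV]{HV} J.W. Helton and A.E. Vityaev, \emph{Analytic functions optimizing competing constraints}, SIAM J. Math. Anal. \textbf{28} (1997), 749--767.

\bibitem[Ho]{Ho} A. Horn, \emph{On the eigenvalues of a matrix with prescribed singular values}, Proc. Amer. Math. Soc. \textbf{5} (1954), 4--7.

\bibitem[Kh]{Kh} S.Ya. Khavinson, \emph{On some extremal problems of the theory of analytic functions}, Uchen. Zap. Moskov. Gos. Univ. Mat. (1951); English transl. in Amer. Math. Soc. Transl. (2) \textbf{32} (1963).

\bibitem[Le]{Le} L. Lempert, \emph{La m\'etrique de Kobayashi et la repr\'esentation des domaines sur la boule}, Bull. Soc. Math. France \textbf{109} (1981), 427--474.

\bibitem[Pe]{Pe} V.V. Peller, \emph{Hankel operators and their applications}, Springer, New York, 2003.

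\bibitem[PT]{PT} V.V. Peller and S.R. Treil, \emph{Approximation by analytic matrix functions: the four block problem}, J. Funct. Anal. \textbf{148} (1997), 191--228.

\bibitem[PY]{PY} V.V. Peller and N.J. Young, \emph{Superoptimal analytic approximations of matrix functions}, J. Funct. Anal. \textbf{120} (1994), 300--343.

\bibitem[Tr]{Tr} S.R. Treil, \emph{On superoptimal approximation by analytic and meromorphic matrix-valued functions}, J. Funct. Anal. \textbf{131} (1995), 386--414.

\bibitem[Y]{Y} N.J. Young, \emph{The Nevanlinna--Pick problem for matrix-valued functions}, J. Operator Theory \textbf{15} (1986), 239--265.

\end{thebibliography}

\end{document}
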